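\documentclass{amsart}
\usepackage{amssymb}
\title[Density of finite type curved flats]{Density of finite type curved flats in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

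\begin{document}
\maketitle

\section{Introduction}
The finite gap method solves many of the integrable PDE of differential geometry by means of commuting ODE on spaces of polynomials. How much of the solution space it reaches depends on the equation. For harmonic tori it gives all solutions, under a non-degeneracy assumption \cite{BFPP}. When the solutions depend on arbitrary functions, the most one can hope for is density. Results of this kind go back to Marchenko \cite{Mar} for the periodic KdV equation; see \cite{DM} for Dirac operators and \cite{Kri} for two-dimensional periodic operators. In geometry, Grinevich \cite{Gri} approximated closed curves in $\R^3$ by closed finite gap curves. Klein and Kilian \cite{KK1,KK2} did the same, in the $W^{2,2}$-topology, in all space forms of dimension $2$ and $3$. For certain systems with many components, Quaschner and Steneker \cite{QS} have recently proved the formal counterpart of density: every finite jet of initial data comes from a finite gap solution.

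Curved flats were introduced by Ferus and Pedit \cite{FP}, whose integration theorem constructs local curved flats from commuting Lax flows. These are the curved flats of \emph{finite type}. Their relation to the dressing action is explained in \cite{BDPT}. The Cauchy problem for curved flats has since been treated by inverse scattering for rapidly decaying data \cite{Ter} and by Cartan--K\"ahler theory for analytic data \cite{TW}. To our knowledge, it has not been determined which curved flats are limits of those of finite type.

In this paper we show that the integration scheme of \cite{FP} is complete up to limits. In any semisimple symmetric space, a smooth curved flat whose tangent spaces are Cartan subalgebras is a $C^\infty$-limit of finite type curved flats, on every convex domain of its developing coordinates (Theorem~\ref{th:main}). The same holds if the tangent spaces are conjugate to a fixed subspace of a Cartan subalgebra. We assume no analyticity, decay or smallness, and the metric may be indefinite. The surjection property, which is used in \cite{FP} to find enough flows, is not needed either.

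For Riemannian symmetric spaces we go further in two directions. First, convexity is exactly the right hypothesis: on a connected domain, a curved flat is a limit of finite type ones if and only if it extends to the convex hull (Theorem~\ref{th:hull}). Second, the approximation can be made to respect a closing condition. Every curved flat cylinder with regular period is a limit of finite type cylinders, and every closed curve with regular velocity is a limit of closed curves on such cylinders (Theorem~\ref{th:closed}). In particular, closed finite type curves are $C^\infty$-dense among the closed immersed curves in every rank one space, of any dimension.

The proofs do not use spectral curves. We restrict the spectral parameter to a single circle of large radius $R$. On this circle the given solution agrees with a dressed vacuum solution up to an error $O(R^{-n})$, with $n$ arbitrary (Section~\ref{sec:large}). The error is then removed by a Birkhoff factorization near the identity.

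\section{Developing coordinates}\label{sec:dev}

Let $N=G/K$ be a semisimple symmetric space with $G$ connected, involution $\sigma$ and symmetric decomposition $\fg=\fk+\fp$. All maps into $N$ are smooth, and $C^\infty$-convergence means uniform convergence of all derivatives on compact sets. For a \emph{framing} of $f$, that is, a lift $F$ to $G$, we split $F^{-1}dF=A_0+A_1$ into its $\fk$- and $\fp$-parts. Then $f$ is a \emph{curved flat} if $[A_1\wedge A_1]=0$. Equivalently,
\[
A^\mu=A_0+\mu A_1
\]
is flat for all $\mu\in\C$ \cite{FP}.

We fix a Cartan subalgebra $\fa\subset\fp$, i.e.\ a maximal abelian subspace consisting of semisimple elements, and a subspace $\fb\subset\fa$ with basis $b_1,\dots,b_k$. The main case is $\fb=\fa$. Under $\ad\fb$ we have
\[
\fg^\C=\fz\oplus\fq,\qquad \fq=\bigoplus_\alpha\fg_\alpha ,
\]
where $\fz$ is the centralizer of $\fb$ and the \emph{roots} $\alpha:\fb\to\C$ are non-zero real linear maps. Subscripts $\fz,\fq,\alpha$ denote components. We write $x=\sum x_jb_j$ for the points of $\fb$, so that $dx$ is a $\fb$-valued $1$-form.

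\begin{definition}
A \emph{$\fb$-flat} is a map $f:\Omega\to N$, with $\Omega\subset\fb$ open, which has local framings with $A_1=dx$.
\end{definition}

An immersed curved flat whose tangent spaces are all conjugate to $\fb$ is locally a $\fb$-flat \cite[Section 4]{FP}. Indeed, take a framing for which $A_1$ is $\fb$-valued. The two terms of $dA_1+[A_0\wedge A_1]=0$ lie in $\fz$ and $\fq$ respectively. So $A_1=d\psi$, and the \emph{developing map} $\psi$ serves as a chart.

We shall often use the following fact. Let $\psi$ be a $\fb$-valued map such that no $d(\alpha\circ\psi)$ has a zero, and let $\omega$ be a $\fg^\C$-valued $1$-form. Looking at root components we see that
\begin{equation}\label{eq:div}
[d\psi\wedge\omega]=0\quad\Longrightarrow\quad \omega_\fq=[d\psi,y]\ \text{ for a unique smooth $\fq$-valued } y .
\end{equation}

\begin{lemma}[cf.\ \cite{TW}]\label{lem:normal}
A $\fb$-flat on a convex domain has a framing with
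\begin{equation}\label{eq:normal}
F^{-1}dF=dx+[dx,v],\qquad v:\Omega\to\fp\cap\fq .
\end{equation}
If $e\in\fb$ and $\alpha(e)=0$, then
\begin{equation}\label{eq:transport}
\partial_ev_\alpha=-\frac12\sum_{\alpha'+\alpha''=\alpha}\alpha'(e)\,[v_{\alpha'},v_{\alpha''}] .
\end{equation}
\end{lemma}

\begin{proof}
The framings with $A_1=dx$ are the sections of a principal bundle whose group is the centralizer of $\fb$ in $K$. Hence there is a global one. By \eqref{eq:div}, $A_0=A_\fz+B$ with $B=[dx,v]$. The $\fz$-part of $[B\wedge B]$ is a sum of multiples of $\alpha\wedge(-\alpha)=0$. Thus $A_\fz$ is flat, and a gauge with values in the centralizer removes it. Equation \eqref{eq:transport} is the $\alpha$-component of $dB+\frac12[B\wedge B]=0$, contracted with $e$.
\end{proof}

We call framings as in \eqref{eq:normal} \emph{normal}.

We say that $N$ is \emph{Riemannian} if $K$ is compact, and recall some facts about this case \cite{Hel}. The Lie algebra $\fg$ is the sum of an ideal of compact type and one of non-compact type. Replacing $\fp$ by $i\fp$ in the latter gives a compact real form, and with it an invariant Hermitian product on $\fg^\C$ for which the root spaces are orthogonal. Each root is real or purely imaginary. A vector in $\fp$, or in $TN$, is \emph{regular} if it is conjugate to an element of $\fa$ on which no root of $\fa$ vanishes. The $K$-orbit of a regular vector meets a given open Weyl chamber of $\fa$ exactly once, and the stabilizer of that point centralizes $\fa$. This is true also for disconnected $K$, because $G=K_0\exp(\fa)K_0$, where $K_0$ is the identity component of $K$.

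\section{Curved flats of finite type}\label{sec:finite}

Let $V_1,\dots,V_k:\fg\to\fg$ be polynomial maps which commute with $\Ad G$ and with $-\sigma$. Consider the Lax system
\begin{equation}\label{eq:lax}
\frac{\partial\eta}{\partial x_j}=[\eta,(\mu V_j(\eta))_+],\qquad
\eta=c+\eta_1\mu^{-1}+\dots+\eta_d\mu^{-d}.
\end{equation}
Here $d$ is odd, the coefficients $c,\eta_1,\eta_2,\dots$ lie alternately in $\fp$ and $\fk$, and $(\ )_+$ keeps the non-negative powers of $\mu$. The integration theorem of \cite[Section 6]{FP} says that these flows commute, so that \eqref{eq:lax} has a local solution for every initial value, and that
\begin{equation}\label{eq:laxA}
A^\mu=\sum_j(\mu V_j(\eta))_+\,dx_j
\end{equation}
is the loop of flat $1$-forms of a curved flat. (In the notation used there, $\xi=\mu^d\eta$, and our $V_j(X)$ is $-V_j(-X)$.) The coefficient $c$ is constant along the flows, and $A_1=\sum V_j(c)\,dx_j$.

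\begin{definition}
A $\fb$-flat is of \emph{finite type} if it arises in this way with $V_j(c)=b_j$.
\end{definition}

\begin{lemma}\label{lem:V}
There exist $c\in\fa$ and $V_1,\dots,V_k$ as above with $V_j(c)=b_j$. If $N$ is Riemannian, then all solutions of \eqref{eq:lax} are global, so that finite type $\fb$-flats are defined and real analytic on all of $\fb$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_s$ be real generators of the invariant polynomials of $\fg^\C$. Since $\fa$ lies in a Cartan subalgebra of the Lie algebra $\fg^\C$, Chevalley's theorem shows that $(P_1,\dots,P_s)|_\fa$ has finite fibres. This map is therefore immersive at some $c\in\fa$. The gradients $U_i$ of the $P_i$ with respect to the Killing form are equivariant, so $U_i(c)$ commutes with $\fa$. The $\fp$-parts of the $U_i(c)$ thus lie in $\fa$, and they span $\fa$ by the choice of $c$. They are the values at $c$ of the maps $X\mapsto\frac12(U_i(X)-\sigma U_i(-\sigma X))$, which commute with $\Ad G$ and $-\sigma$. We take the $V_j$ to be linear combinations of these maps.

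For the second claim we argue as in \cite{BFPP}. The component of $A^\mu$ in the ideal of compact type lies in the compact real form for real $\mu$. The other component does so for imaginary $\mu$. For these $\mu$ the corresponding component of $\eta(\mu)$ has constant norm. This bounds the coefficients of $\eta$.
\end{proof}

From now on $c$ and the $V_j$ are fixed as in the Lemma.

\section{Examples}\label{sec:examples}

\begin{example}
In a Riemannian symmetric space every immersed curved flat of dimension $\rank N$ is locally an $\fa$-flat. In rank one these are the immersed curves. In real Grassmannians they include the immersive Gauss maps of isometric immersions with flat normal bundle of $m$-dimensional space forms into $2m$-spheres of the same curvature \cite[Section 3]{FP}.
\end{example}

\begin{example}
Isothermic surfaces correspond to curved flats in the Grassmannian of space-like $3$-planes in $\R^5_1$ \cite{BJPP}. In suitable coordinates the roots are $\pm x_1$, $\pm ix_2$ and $\pm x_1\pm ix_2$. Some of them are neither real nor imaginary, and the curved flat equations are neither hyperbolic nor elliptic. Theorem~\ref{th:main} covers such cases.
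\end{example}

\begin{example}\label{ex:U}
The $\fa$-flats in $S^2\times S^2$ are locally the products $(\phi_1(x_1),\phi_2(x_2))$ of unit speed curves. On a U-shaped domain $\Omega$ we may continue $\phi_2$ differently along the two legs. The resulting $\fa$-flat does not extend to the convex hull of $\Omega$, although $\Omega$ is contractible.
\end{example}

\begin{example}\label{ex:nil}
The semisimplicity of the tangent spaces cannot simply be omitted from our results. For any $X\in\fg$, the values $V(X)$ of the equivariant polynomial maps span a space of dimension at most $\rank\fg$. This is clear for regular semisimple $X$, since $V(X)$ commutes with $X$, and it is a closed condition. So in the group manifold $N=\mathbf{SL}(8,\R)$ every map obtained from \eqref{eq:lax}, with any $c$ and any number of flows, has rank at most $14$. The abelian subgroup of block matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ with $4\times4$ blocks is a curved flat of dimension $16$. No open piece of it is a $C^1$-limit of such maps.
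\end{example}

\section{Loops on a large circle}\label{sec:loops}

Let $G^\C\subset\mathbf{GL}(\fg^\C)$ be the adjoint group. We use matrix notation, and we omit $\Ad$ and $\ad$ when elements of $G$ and $\fg^\C$ occur in formulas for loops. A loop $u$ in $G^\C$ or $\fg^\C$ is \emph{symmetric} if $u(-\mu)=\sigma(u(\mu))$ and $u(\bar\mu)=\overline{u(\mu)}$.

For $R\ge2$ let $S_R=\{|\mu|=R\}$. Let $H$ be the space of (matrix valued) functions on $S_R$ for which
\[
\|u\|^2=\int_{S_R}(|u|^2+|\partial_su|^2)\,ds
\]
is finite, where $s$ is arc length. With constants independent of $R$ we have
\begin{equation}\label{eq:algebra}
\sup|u|\le C\|u\|,\qquad\|uu'\|\le C\|u\|\,\|u'\|,\qquad\|\varphi u\|\le C\|\varphi\|_{C^1}\|u\| .
\end{equation}
The splitting $H=H_+\oplus H_-$ into non-negative and negative powers of $\mu$ is orthogonal.

Let $L$ be the group of symmetric $G^\C$-valued loops of class $H$. Let $L_+$ be the subgroup of loops which extend holomorphically, as maps into $G^\C$, to $|\mu|<R$. Let $L_-$ consist of those which extend in this way to $R<|\mu|\le\infty$ with value $1$ at $\infty$. By Liouville's theorem $L_+\cap L_-=\{1\}$. We apply the inverse function theorem to $(X_+,X_-)\mapsto\log(e^{X_+}e^{X_-})$ and use \eqref{eq:algebra}. It follows that every $u\in L$ in a ball about $1$, of radius independent of $R$, factors as
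\begin{equation}\label{eq:birkhoff}
u=e^{X_+}e^{X_-},\qquad X_\pm\in H_\pm\ \text{ symmetric and $\fg^\C$-valued}.
\end{equation}
The $X_\pm$ are analytic functions of $\log u$ which vanish at $0$, and each of their derivatives is bounded independently of $R$.

The next lemma is the familiar dressing of the vacuum $e^{\mu x}$; compare \cite{BP} and \cite[Section 16]{BDPT}. Since $[\eta,V_j(\eta)]=0$, the right hand side of \eqref{eq:lax} equals $-[\eta,(\mu V_j(\eta))_-]$. Therefore \eqref{eq:lax} makes sense as a system given by polynomial vector fields on the affine Banach space $c+H_-$ of $\fg^\C$-valued loops.

\begin{lemma}\label{lem:dress}
For $g\in L$ let $U_g$ be the set of $x\in\fb$ for which
\[
g\,e^{\mu x}=\tilde E(x)\,\tilde m(x),\qquad\tilde E(x)\in L_+,\quad\tilde m(x)\in L_- .
\]
Then $U_g$ is open, the factors are analytic in $x$, and $\tilde E^{-1}d\tilde E=\mu\,dx+[dx,\tilde v]$ with $\tilde v$ in $\fp\cap\fq$. If $y\in\mu^{-1}H_-$ is $\fz$-valued and independent of $x$, then $\eta=\tilde m(c+y)\tilde m^{-1}$ solves \eqref{eq:lax} in $c+H_-$, and its form \eqref{eq:laxA} is $\tilde E^{-1}d\tilde E$.
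\end{lemma}

\begin{proof}
Near $x_0\in U_g$ apply \eqref{eq:birkhoff} to $\tilde m(x_0)e^{\mu(x-x_0)}\tilde m(x_0)^{-1}$. This gives openness and analyticity. Differentiating the factorization we find
\[
\tilde E^{-1}d\tilde E=\mu\,\tilde m\,dx\,\tilde m^{-1}-d\tilde m\,\tilde m^{-1}=(\mu\,\tilde m\,dx\,\tilde m^{-1})_+=\mu\,dx+[\tilde m_1,dx],
\]
where $\tilde m=1+\tilde m_1\mu^{-1}+\dots$, and $\tilde m_1\in\fp$ by symmetry. As $c+y$ commutes with $\fb$, we get $d\eta=[\eta,\tilde E^{-1}d\tilde E]$. Finally $(\mu V_j(\eta))_+$ depends only on $\eta$ modulo $\mu^{-2}$. It is therefore equal to $(\mu V_j(\tilde mc\tilde m^{-1}))_+=(\mu\,\tilde mb_j\tilde m^{-1})_+$.
\end{proof}

\section{Large values of the spectral parameter}\label{sec:large}

In this section we consider a loop of flat $1$-forms
\[
A^\mu=\mu\,d\psi+[d\psi,v],\qquad\psi:\Omega\to\fb,\quad v:\Omega\to\fp\cap\fq,
\]
in one of two situations:
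\begin{enumerate}
\item[(a)] $\Omega\subset\fb$ is open and convex, and $\psi(x)=x$;
\item[(b)] $N$ is Riemannian, $\fb=\fa$, $\Omega=\R$, and $\psi'$ stays in an open Weyl chamber.
\end{enumerate}
In both, the forms $d(\alpha\circ\psi)$ have no zeros, and for each $\mu\in\C$ the function $\Re(\mu\,\alpha\circ\psi)$ is monotone along every segment in $\Omega$. Let $E(p,\mu)\in G^\C$ solve $E^{-1}dE=A^\mu$, with $E=1$ at a base point. It is symmetric and entire in $\mu$.

We write $A\cdot u=u^{-1}Au+u^{-1}du$ for the gauge action and put $\nabla=d+\mu[d\psi\wedge\,\cdot\,]$. Then
\begin{equation}\label{eq:gauge}
(\mu\,d\psi+\beta)\cdot e^X=\mu\,d\psi+e^{-\ad X}\beta+\frac{1-e^{-\ad X}}{\ad X}\,\nabla X .
\end{equation}
We begin with a formal diagonalization in the manner of \cite{DS}.

\begin{lemma}\label{lem:formal}
For each $\nu\ge1$ there is a smooth symmetric $m(p,\mu)\in G^\C$, holomorphic in $0<|\mu|\le\infty$ with $m(p,\infty)=1$, such that $A^\mu\cdot m=\mu\,d\psi+O(\mu^{-\nu})$.
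\end{lemma}

\begin{proof}
For $\nu=1$ take $m=\exp(-v/\mu)$. Suppose that we have reached the flat form $\mu\,d\psi+\mu^{-j}\omega+O(\mu^{-j-1})$, where $j\ge1$. The coefficient of $\mu^{1-j}$ in its curvature is $[d\psi\wedge\omega]$. So $\omega_\fq=[d\psi,y]$ by \eqref{eq:div}, and the gauge $\exp(-\mu^{-j-1}y)$ makes $\omega$ $\fz$-valued. The $\fz$-part of the coefficient of $\mu^{-j}$ in the curvature is now $d\omega$. Hence $\omega=dz$, with $z=0$ at the base point, and the gauge $\exp(-\mu^{-j}z)$ removes $\omega$. Both gauges are symmetric because $y$ and $z$ are unique.
\end{proof}

This process need not converge. The key step is that on $S_R$ the remainder can be gauged away exactly, and that the cost is only a power of $R$.

\begin{lemma}\label{lem:key}
Let $D\subset\Omega$ be compact and convex with non-empty interior, and let $l,n\ge1$. Take $m$ from Lemma~\ref{lem:formal} with $\nu=k+l+n+2$. Then for all large $R$ there are $g\in L$ and $\kappa:D\to L$ such that
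\begin{equation}\label{eq:key}
g\,e^{\mu\psi}=E\,m\,\kappa\ \text{ on }D\times S_R,\qquad\|\kappa-1\|_{C^l(D,H)}=O(R^{-n}).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ denotes the norm of $C^{l+1}(D\times S_R)$, with arc length on $S_R$. Forms are forms on $D$ which depend smoothly on $\mu\in S_R$.

We first construct a homotopy operator for $\nabla$. In one variable it is classical to integrate each root component from the end at which its exponential is smallest \cite{BC}. We use an average over all base points instead, because this depends smoothly on $\mu$. Let $\alpha$ be a root, or $\alpha=0$ for the component $\fz$, and put
\[
\ell=\Re(\mu\,\alpha\circ\psi),\qquad\rho(q)=e^{-\ell(q)}\Big/\int_De^{-\ell}.
\]
For a $j$-form $\omega$, $j\ge1$, with values in this component define
\[
(T\omega)_p=\int_D\int_0^1\rho(q)\,e^{\mu\alpha(\psi(p_t)-\psi(p))}\,t^{j-1}\,\iota_{p-q}\,\omega_{p_t}\,dt\,dq,\qquad p_t=q+t(p-q).
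\]
On this component $\nabla=e^{-\mu\alpha(\psi)}\circ d\circ e^{\mu\alpha(\psi)}$, and $T$ is an average of Poincar\'e homotopy operators conjugated in the same way. Hence
\[
\nabla T+T\nabla=\mathrm{id}\quad\text{on $1$-forms}.
\]
The operator $T$ preserves symmetry, since it involves $\mu$ and $\alpha$ only through $\mu\alpha$, and $\rho$ is real.

By monotonicity $\ell(p_t)\le\max(\ell(p),\ell(q))$. Therefore
\[
\rho(q)\,e^{\ell(p_t)-\ell(p)}\le\max(\rho(q),\rho(p)).
\]
On the set $q+R^{-1}(D-q)\subset D$ we have $\ell\le\ell(q)+C$, so $\sup\rho=O(R^k)$. A derivative of the kernel with respect to $p$ costs a factor $O(R)$, and a derivative along $S_R$ costs a factor $O(1)$. Thus
\[
|T\omega|\le\Lambda|\omega|,\qquad\Lambda=CR^{k+l+1}.
\]

Now we use Newton's method. Let $\mu\,d\psi+\beta$ be flat and symmetric, so that $\nabla\beta=-\frac12[\beta\wedge\beta]$. For $X=-T\beta$ we have
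\[
|X|\le\Lambda|\beta|,\qquad\nabla X=-\beta-\tfrac12T[\beta\wedge\beta].
\]
By \eqref{eq:gauge}, the gauge $e^X$ produces a flat symmetric form $\mu\,d\psi+\beta'$ with
\[
|\beta'|\le C\Lambda|\beta|^2,\qquad\text{provided that }\Lambda|\beta|\le1 .
\]
We start from $A^\mu\cdot m=\mu\,d\psi+\beta_0$, where $\Lambda|\beta_0|=O(R^{-n-1})$, and iterate. For large $R$ we get $|\beta_{i+1}|\le\frac12|\beta_i|$. The product $\kappa=e^{X_0}e^{X_1}\cdots$ then converges, $|\kappa-1|=O(R^{-n-1})$, and $A^\mu\cdot(m\kappa)=\mu\,d\psi$. So $g=Em\kappa\,e^{-\mu\psi}$ does not depend on $p$. Passing to the norm of $C^l(D,H)$ costs a factor $O(R^{1/2})$.
\end{proof}

\section{Approximation of curved flats}\label{sec:approx}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $N$ be a semisimple symmetric space, $\Omega\subset\fb$ open and convex, and $f:\Omega\to N$ a $\fb$-flat. For every compact $D\subset\Omega$ there are finite type $\fb$-flats, defined on neighbourhoods of $D$, which converge to $f$ uniformly on $D$ with all derivatives. They have framings which converge in the same sense to a given normal framing of $f$. If $N$ is Riemannian, they are defined on all of $\fb$.
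\end{theorem}

\begin{remark}
All the maps in the Theorem have $A_1=dx$, so they induce the same metric as $f$. The same $c$ and $V_j$ serve for all $f$. Only the degree $d$ and the initial value vary. Since the framings converge, so do the submanifolds which are read off from them in the constructions of \cite[Section 3]{FP}.
\end{remark}

\begin{proof}[Proof of the Theorem]
It suffices to approximate in $C^l(D)$ for a fixed $l$. We may assume that $D$ is convex with an interior point $x_0$, and that the normal framing $F$ takes the value $1\in G$ at $x_0$. Then $\Ad F=E(\cdot,1)$.

Apply Lemma~\ref{lem:key} with $n=1$, and factor $m\kappa m^{-1}=e^{X_+}e^{X_-}$ by \eqref{eq:birkhoff}. Then $X_\pm=O(R^{-1})$ in $C^l(D,H)$ and
\[
g\,e^{\mu x}=(Ee^{X_+})(e^{X_-}m).
\]
Hence $D\subset U_g$, and $\tilde E=Ee^{X_+}$ on $D$. By symmetry $X_+(x,1)\in\fg$. The map
\[
\tilde F=F\exp X_+(\cdot,1):D\to G
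\]
has the same Maurer--Cartan form as $\tilde E(\cdot,1)$. By the maximum principle and \eqref{eq:algebra}, it tends to $F$ in $C^l(D)$ as $R\to\infty$.

It remains to approximate $\tilde F$ for fixed $R$. By Lemma~\ref{lem:dress}, $\eta=\tilde mc\tilde m^{-1}$ solves \eqref{eq:lax} in $c+H_-$ on a compact convex neighbourhood $D'\subset U_g$ of $D$. Its coefficients lie alternately in $\fp$ and $\fk$. For odd $d$ let $\eta^{(d)}$ be the solution of \eqref{eq:lax} whose value at $x_0$ is the series $\eta(x_0)$ cut off after the term $\mu^{-d}$. This is one of the polynomial solutions of Section~\ref{sec:finite}. Since the flows commute, it is obtained by integrating along the rays from $x_0$.

The initial values $\eta^{(d)}(x_0)$ converge to $\eta(x_0)$ in $H$. Solutions of ODE in a Banach space depend smoothly on initial values and parameters. So for large $d$ the solution $\eta^{(d)}$ exists on $D'$, and it converges to $\eta$ there with all derivatives. The forms \eqref{eq:laxA} therefore converge to $\tilde E^{-1}d\tilde E$. We integrate them at $\mu=1$ with the initial value $\tilde F(x_0)$, and obtain framings of finite type $\fb$-flats which converge to $\tilde F$. The last assertion follows from Lemma~\ref{lem:V}.
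\end{proof}

\section{Geometry of the domain}\label{sec:hull}

For Riemannian $N$ we can describe the closure of the finite type solutions on any connected domain.

\begin{theorem}\label{th:hull}
Let $N$ be Riemannian and let $\Omega\subset\fb$ be open and connected. A $\fb$-flat on $\Omega$ is a $C^\infty$-limit of finite type $\fb$-flats if and only if it extends to a $\fb$-flat on the convex hull $\conv\Omega$.
\end{theorem}

\begin{remark}
In view of Example~\ref{ex:U}, convexity cannot be replaced by contractibility in Theorem~\ref{th:main}.
\end{remark}

\begin{proof}[Proof of the Theorem]
The condition is sufficient by Theorem~\ref{th:main}. Conversely, let $f_n:\fb\to N$ be $\fb$-flats which converge to $f$ on $\Omega$. Choose normal framings $F_n$, with potentials $v=v_n$. Below, ``bounded'' always means uniformly in $n$. We show that all derivatives of $v$ are locally bounded on $\conv\Omega$. Since $K$ is compact, a subsequence of the $F_n$ then converges on $\conv\Omega$, and its limit frames an extension of $f$.

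\emph{Step 1: bounds on $\Omega$.} The $F_n$ are locally bounded on $\Omega$. Choose $a\in\fb$ on which no root vanishes. The function $\Ad F_n\,a$ is the image of $df_n(a)$ under the natural map $TN=G\times_K\fp\to\fg$, so all its derivatives are locally bounded. We have
\[
\partial_a(\Ad F_n\,a)=-\Ad F_n\,(\ad a)^2v .
\]
Thus a $C^j$-bound for $F_n$ gives one for $v$, and then \eqref{eq:normal} gives a $C^{j+1}$-bound for $F_n$. So all derivatives of $v$ are locally bounded on $\Omega$.

\emph{Step 2: a convex function.} We use the quadratic conservation laws of the system (cf.\ \cite{TW}). Let $\langle\,,\rangle$ be the negative of the Killing form. For $a,b\in\fb$ put $B(a)=[a,v]\in\fk$ and
\[
S(a,b)=\langle B(a),B(b)\rangle=\sum_\alpha\alpha(a)\overline{\alpha(b)}\,|v_\alpha|^2 .
\]
As $\ad a$ and $\ad b$ commute, $\partial_eS(a,b)=2\langle B(a),\partial_eB(b)\rangle$. The flatness of $B$ then gives
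\[
\partial_eS(a,b)-\partial_bS(a,e)=2\langle B(a),[B(b),B(e)]\rangle .
\]
The $3$-form on the right is a sum of multiples of $\alpha\wedge\alpha'\wedge\alpha''$ with $\alpha+\alpha'+\alpha''=0$, and so it vanishes. Hence $S$ is the Hessian of a function $\tau=\tau_n$ on $\fb$, which is convex. Normalize $\tau$ and $d\tau$ to vanish at a point of $\Omega$. Then $\tau\ge0$, and $\tau$ is locally bounded on $\Omega$ by Step 1. By convexity, $\tau$ and $d\tau$ are locally bounded on $\conv\Omega$.

\emph{Step 3: a bound for $v$.} The root hyperplanes divide $\fb$ into finitely many open chambers. Fix a vector in each. Given $e\in\fb$, let $a$ be the chosen vector in a chamber whose closure contains $e$. Then $\alpha(a)\overline{\alpha(e)}=|\alpha(a)|\,|\alpha(e)|$, so that
\begin{equation}\label{eq:energy}
\sum_\alpha|\alpha(a)|\,|\alpha(e)|\int_0^1|v_\alpha(x+te)|^2\,dt=d\tau_{x+e}(a)-d\tau_x(a).
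\end{equation}
Let $x\in\conv\Omega$ and let $\alpha$ be a root. Because $\Omega$ is connected, there is an $e\in\ker\alpha$ with $x+e\in\Omega$, and the same $e$ works for all points near $x$. In \eqref{eq:transport} we have $|\alpha'(e)|=|\alpha''(e)|$. Hence $|\partial_ev_\alpha|\le C\sum_{\alpha'}|\alpha'(e)|\,|v_{\alpha'}|^2$, and \eqref{eq:energy} bounds $v_\alpha(x)-v_\alpha(x+e)$. So $v$ is locally bounded on $\conv\Omega$.

\emph{Step 4: bounds for the derivatives.} Call a set \emph{good} if each derivative of $v$ is bounded on it. Let $D\subset\conv\Omega$ be compact and convex. We claim that there is an $r>0$ with the following property: if $Q\subset D$ is good, connected and of diameter at most $r$, then $\conv Q$ is good.

Let $s_j$ be the supremum over $\conv Q$ of the $j$-th partial derivatives of the $v_\alpha$. It is finite for each $n$. For every root $\alpha$, each point of $\conv Q$ is joined to $Q$ by a segment in $\conv Q$ parallel to $\ker\alpha$. We differentiate \eqref{eq:transport} $j$ times and integrate along this segment. This gives
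\[
s_j\le C_j+Cr\,s_j\sup_D|v|+C_j\max_{i<j}s_i^2 ,
\]
where $C$ depends neither on $j$ nor on $Q$. For small $r$ the claim follows by Step 3 and induction on $j$.

Consider the points of $\conv\Omega$ which have a good neighbourhood, and let $O$ be the component of this open set which contains $\Omega$. Join two given points of $O$ by a polygon in $O$. Let $D$ be the convex hull of a compact neighbourhood of the polygon in $O$, and take $r$ for this $D$. Subdivide the polygon into sides of length at most $r/4$. Choose $\epsilon\le r/4$ so small that its $\epsilon$-neighbourhood is good and lies in $D$. By the claim, these properties persist when an inner vertex is replaced by the midpoint of its two neighbours. If we do this cyclically, as in Birkhoff's curve shortening, the polygons converge to the segment between the two given points. So this segment lies in $O$. Thus $O$ is convex, and $O=\conv\Omega$.
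\end{proof}

\section{Closed curves and cylinders}\label{sec:closed}

Let $N$ be Riemannian and $\fb=\fa$. By a \emph{cylinder} with period $\gamma$ we mean an $\fa$-flat $f$ on a convex domain $\Omega=\Omega+\gamma$ such that $f(x+\gamma)=f(x)$, where $\gamma\in\fa$ is regular.

\begin{theorem}\label{th:closed}
Let $N$ be a Riemannian semisimple symmetric space.
\begin{enumerate}
\item Let $\phi:\R/{\mathbb Z}\to N$ be a closed curve whose velocity is everywhere regular. Then there are finite type cylinders $f_n:\fa\to N$ with periods $\gamma_n$, and curves $\psi_n:\R\to\fa$ with $\psi_n(t+1)=\psi_n(t)+\gamma_n$, such that $f_n\circ\psi_n\to\phi$ in $C^\infty$.
\item Every cylinder with period $\gamma$ is a $C^\infty$-limit of finite type cylinders $f_n:\fa\to N$ with periods $\gamma_n\to\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
In rank one, the hypothesis of (1) only says that $\phi$ is immersed. For $S^2$, $S^3$, $H^2$ and $H^3$ density in $W^{2,2}$ is due to Klein and Kilian \cite{KK1,KK2}, who use perturbed Fourier coefficients. Their method also keeps the length and the total torsion fixed. We let the period and the holonomy vary slightly, and this freedom is what takes care of the closing condition.
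\end{remark}

\begin{proof}[Proof of the Theorem]
Steps 1 to 4 prove (1), and Step 5 proves (2).

\emph{Step 1: the monodromy.} Choose a framing $F:\R\to G$ of $\phi$ with $A_1=d\psi$, where $\psi(0)=0$ and $\psi'$ lies in a fixed open Weyl chamber. As in Lemma~\ref{lem:normal} we arrange that $F^{-1}dF=d\psi+[d\psi,v]$, and we may assume $F(0)=1$. We are in situation (b) of Section~\ref{sec:large}.

Since $\phi$ is closed, $F(t+1)=F(t)h(t)$ with $h(t)\in K$. By the facts recalled in Section~\ref{sec:dev}, $\psi'$ is periodic and $h$ centralizes $\fa$. Comparing $\fz$-parts shows that $h$ is constant. The vector $\gamma=\psi(1)$ lies in the chamber. The monodromy
\[
M(\mu)=E(1,\mu)\,h^{-1}
\]
is entire and symmetric, and $M(1)=1$.

Fix $l\ge1$ and put $n=l+1$. Apply Lemma~\ref{lem:key} on $D=[0,1]$ and write $w=m\kappa$. Then $g=w(0)$ and
\[
g^{-1}Mg=\lambda u,\qquad\lambda=e^{\mu\gamma}h^{-1},\qquad u=h\,w(1)^{-1}h^{-1}w(0).
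\]
Both $m(t)$ and $\hat m(t)=h\,m(t+1)h^{-1}$ gauge $A^\mu$ into $\mu\,d\psi+O(\mu^{-\nu})$. By \eqref{eq:gauge}, the series $Z=\log(\hat m^{-1}m)=\sum_{j\ge1}Z_j\mu^{-j}$ satisfies $\nabla Z=O(\mu^{-\nu})$. This means that $[d\psi,Z_{j+1}]=-dZ_j$ for $0\le j<\nu$, where $Z_0=0$. By induction $Z_1,\dots,Z_\nu$ are $\fz$-valued. Let $z_0\in H_-$ be the $\fz$-part of $Z$ at $t=0$. It is symmetric, and
\begin{equation}\label{eq:z0}
\|\log u-z_0\|=O(R^{-n}),\qquad\|z_0\|+\|g-1\|=O(R^{-1/2}).
\end{equation}

We now restrict the choice of $R$. The unitary map $\Ad h$ preserves each $\fg_\alpha$. On its eigenspace in $\fg_\alpha$ with eigenvalue $\chi$, the map $\Ad\lambda^{-1}$ is multiplication by $\chi e^{-\mu\alpha(\gamma)}$. The points $\mu$ where one of these factors equals $1$ form finitely many arithmetic progressions. So there is a sequence of radii $R\to\infty$ for which $S_R$ keeps a fixed positive distance from them. We use only these radii. Then the functions
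\begin{equation}\label{eq:mult}
\frac{e^{-s\mu\alpha(\gamma)}}{1-\chi e^{-\mu\alpha(\gamma)}},\qquad0\le s\le1,
\end{equation}
are bounded in $C^1(S_R)$, uniformly in $R$ and $s$. Indeed, they are uniformly bounded at any fixed distance from their poles, and Cauchy's estimate applies.

\emph{Step 2: correcting the monodromy.} We claim that for large $R$ there are symmetric loops $Y,\zeta,z\in H$ such that
\begin{equation}\label{eq:conj}
\tilde g^{-1}\tilde M\tilde g=\lambda e^z,\qquad\text{where }\ \tilde M=Me^\zeta,\quad\tilde g=ge^Y,
\end{equation}
and such that
\begin{itemize}
\item $Y$ is $\fq$-valued, while $\zeta$ and $z$ are $\fz$-valued;
\item $\zeta\in(\mu^2-1)H_+$, and $z$ contains only powers $\mu^j$ with $j\le1$;
\item $Y$, $\zeta$ and $z-z_0$ are $O(R^{-n})$ in $H$.
\end{itemize}
We express the three unknowns by a single symmetric $\fg^\C$-valued $W\in H$:
\begin{gather*}
Y=(1-\Ad\lambda^{-1})^{-1}W_\fq,\qquad Y'=\lambda^{-1}Y\lambda=Y-W_\fq,\\
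\zeta=(\mu^2-1)\Big(\frac{W_\fz}{\mu^2-1}\Big)_+,\qquad z_0-z=(\mu^2-1)\Big(\frac{W_\fz}{\mu^2-1}\Big)_- .
\end{gather*}
These linear functions of $W$ preserve symmetry, and they are bounded uniformly in $R$. For the first line this follows from \eqref{eq:mult}. For the second it holds because $(\mu^2-1)/R^2$ and its inverse are bounded in $C^1(S_R)$. Equation \eqref{eq:conj} becomes
\[
\Psi(W):=\log\big(e^{-Y'}\,u\,e^{g^{-1}\zeta g}\,e^Y\,e^{-z}\big)=0 .
\]
The linear terms of the Campbell--Hausdorff series add up to
\[
W+(\log u-z_0)+(g^{-1}\zeta g-\zeta).
\]
The other terms are at least quadratic in five loops of norm $O(\|W\|+R^{-1/2})$. From \eqref{eq:algebra} and \eqref{eq:z0} we obtain
\[
\Psi(0)=O(R^{-n}),\qquad d_W\Psi=\mathrm{id}+O(\|W\|+R^{-1/2}).
\]
So $W\mapsto W-\Psi(W)$ is a contraction of a small ball whose radius is independent of $R$. Its fixed point is $O(R^{-n})$. This proves the claim.

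We have $\tilde M\in L_+$. Since $\zeta(1)=0$, the closing condition $\tilde M(1)=1$ is preserved. Write $z=\mu\delta+\varepsilon+z_-$ with $z_-\in H_-$. By symmetry $\delta\in\fz\cap\fp=\fa$ and $\varepsilon\in\fz\cap\fk$. By orthogonality $\|\mu\delta\|$ and $\|\varepsilon\|$ are $O(R^{-n})$. Put
\[
\tilde\gamma=\gamma+\delta,\qquad\tilde h=\exp(-\varepsilon)h\in K,\qquad P=h^{-1}e^{\varepsilon+z_-}.
\]
For large $R$ the vector $\tilde\gamma$ is regular. The loop $P$ centralizes $\fa$ and is holomorphic in $R<|\mu|\le\infty$, with $P(\infty)=\tilde h^{-1}$. Equation \eqref{eq:conj} now reads
\begin{equation}\label{eq:Mg}
\tilde M\tilde g=\tilde g\,e^{\mu\tilde\gamma}P .
\end{equation}

\emph{Step 3: dressing.} Let $\tilde\psi(t)=\psi(t)+t\delta$. For $0\le t\le1$, equation \eqref{eq:key} gives
\[
\tilde g\,e^{\mu\tilde\psi}=E\,m\,\tilde\kappa,\qquad\tilde\kappa=\kappa\,\exp(e^{-\mu\psi}Ye^{\mu\psi})\,e^{t\mu\delta}.
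\]
The loop $e^{-\mu\psi}Ye^{\mu\psi}$ arises from $W_\fq$ by multiplying its components by the functions \eqref{eq:mult}, with $s=\alpha(\psi(t))/\alpha(\gamma)\in[0,1]$. Each $t$-derivative costs a factor $O(R)$. Hence $\tilde\kappa-1=O(R^{l-n})=O(R^{-1})$ in $C^l([0,1],H)$.

Let $\tilde E,\tilde m$ be the factors which Lemma~\ref{lem:dress} associates with $\tilde g$. We factor $m\tilde\kappa m^{-1}=e^{X_+}e^{X_-}$ as in the proof of Theorem~\ref{th:main}. This shows that $\tilde\psi([0,1])$ lies in a component $U$ of $U_{\tilde g}$, and that
\begin{equation}\label{eq:close}
\tilde E\circ\tilde\psi=Ee^{X_+},\qquad X_+(\cdot,1)=O(R^{-1})\ \text{ in }C^l([0,1]).
\end{equation}
For $x\in U_{\tilde g}$, equation \eqref{eq:Mg} gives the factorization
\[
\tilde g\,e^{\mu(x+\tilde\gamma)}=\big(\tilde M\tilde E(x)\tilde h\big)\big(\tilde h^{-1}\tilde m(x)P^{-1}\big)\in L_+L_- .
\]
By uniqueness,
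\begin{equation}\label{eq:period}
\tilde E(x+\tilde\gamma)=\tilde M\,\tilde E(x)\,\tilde h .
\end{equation}

\emph{Step 4: the new solution is of finite type.} Write $m_0=\tilde m(0)$. By \eqref{eq:Mg},
\[
\hat M:=\tilde E(0)^{-1}\tilde M\tilde E(0)=m_0\,e^{\mu\tilde\gamma}P\,m_0^{-1}\qquad\text{on }S_R .
\]
The first expression extends to the inside of $S_R$ and the second to the outside, so $\hat M$ is entire. Let $\mathcal K$ be the sheaf on $\C$ of holomorphic $\fg^\C$-valued functions fixed by $\Ad\hat M$.

The map $\Ad(e^{\mu\tilde\gamma}P)$ preserves $\fz$ and each $\fg_\alpha$. On $\fg_\alpha$ it tends to zero along a suitable ray, so for generic $\mu$ it has no fixed vector there. Over $|\mu|>R$, the sections of $\mathcal K$ are therefore the functions $m_0\xi m_0^{-1}$, where $\xi$ is $\fz$-valued and fixed by $\Ad P$. This description extends $\mathcal K$ across $\infty$, as a coherent subsheaf of $\mathcal O\otimes\fg^\C$ on the Riemann sphere. Near $\infty$ it has the section $m_0cm_0^{-1}$.

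Being torsion free, $\mathcal K$ is locally free, and so it is a sum of line bundles \cite{Gro}. Hence there is a meromorphic section $\eta^0$, with a pole only at $\mu=0$, which agrees with $m_0cm_0^{-1}$ modulo $\mu^{-2}$ at $\infty$. It is a polynomial in $\mu^{-1}$. The two commuting involutions $\xi(\mu)\mapsto-\sigma\xi(-\mu)$ and $\xi(\mu)\mapsto\overline{\xi(\bar\mu)}$ preserve $\mathcal K$ and fix $m_0cm_0^{-1}$. After averaging over them, $\eta^0$ is an initial value as in \eqref{eq:lax}.

By construction $\eta^0=m_0(c+y)m_0^{-1}$ with a $\fz$-valued $y\in\mu^{-1}H_-$. By Lemma~\ref{lem:dress} and uniqueness for ODE, the global polynomial solution with initial value $\eta^0$ at $0$ equals $\tilde m(c+y)\tilde m^{-1}$ on $U$. Let $\tilde f:\fa\to N$ be its finite type $\fa$-flat, with the real analytic framing $\tilde F$ for which $\tilde F(0)=\exp X_+(0,1)$. On $U$ we have $\Ad\tilde F=\tilde E(\cdot,1)$. So $\tilde F$ is normal on $U$, and by analyticity everywhere. By \eqref{eq:close},
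\[
\tilde F\circ\tilde\psi=F\exp X_+(\cdot,1)\longrightarrow F\quad\text{in }C^l([0,1])\ \text{ as }R\to\infty .
\]
By \eqref{eq:period} and $\tilde M(1)=1$, the element $\tilde F(x+\tilde\gamma)\tilde h^{-1}\tilde F(x)^{-1}$ lies in the discrete kernel of $\Ad$ for $x$ near $0$. At $x=0$ it tends to the identity as $R\to\infty$. For large $R$ it is therefore the identity near $0$, and by analyticity
\begin{equation}\label{eq:Fperiod}
\tilde F(x+\tilde\gamma)=\tilde F(x)\,\tilde h\qquad\text{for all }x\in\fa .
\end{equation}
Thus $\tilde f$ is a finite type cylinder, and $\tilde f\circ\tilde\psi\to\phi$ in $C^l$. A diagonal sequence with respect to $l$ proves (1).

\emph{Step 5: cylinders.} Let $f:\Omega\to N$ be a cylinder with a normal framing $F$ and potential $v$. We may assume $0\in\Omega$. By convexity $\Omega+\R\gamma=\Omega$. Apply the above to $\phi(t)=f(t\gamma)$ with the framing $F(t\gamma)$. We obtain finite type cylinders with periods $\gamma_n\to\gamma$ and normal framings $F_n$. By \eqref{eq:Fperiod}, $F_n(t\gamma_n)\to F(t\gamma)$ in $C^\infty(\R)$. As $\gamma$ is regular, the potentials satisfy $v_n(t\gamma_n)\to v(t\gamma)$ in $C^\infty(\R)$.

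For $x\in\Omega$ consider $v(sx+t\gamma)$ on the strip $0\le s\le1$, $t\in\R$. The number $\alpha(x)/\alpha(\gamma)$ is real, and \eqref{eq:transport} with $e=x-\frac{\alpha(x)}{\alpha(\gamma)}\gamma$ takes the form
\[
\Big(\partial_s-\frac{\alpha(x)}{\alpha(\gamma)}\,\partial_t\Big)v_\alpha=Q_\alpha(x,\gamma;v),
\]
where $Q_\alpha$ is quadratic in $v$ and smooth in the parameters $x$ and $\gamma$. The functions $v_n(sx+t\gamma_n)$ solve the same system with $\gamma_n$ in place of $\gamma$. It is a diagonal semilinear hyperbolic system with constant speeds. We integrate it, and its derivatives with respect to $t$ and $x$, along the characteristics. Gronwall's inequality then shows that convergence of the data at $s=0$ implies $C^\infty$-convergence in $(t,x)$, uniformly for $0\le s\le1$. At $(s,t)=(1,0)$ we get $v_n\to v$ in $C^\infty(\Omega)$. Since $F_n(0)\to F(0)$, it follows that $F_n\to F$.
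\end{proof}

\begin{remark}
Theorem~\ref{th:closed} handles one regular period in a Riemannian space. We do not know whether curved flat tori in spaces of higher rank are always limits of finite type tori. For this one would have to correct several monodromies at once and keep them commuting. We have also not proved a version of Theorem~\ref{th:closed} for indefinite spaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} R. Beals, R.R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. \textbf{37} (1984), 39--90.

\bibitem{BDPT} M. Br\"uck, X. Du, J. Park, C.-L. Terng, \emph{The submanifold geometries associated to Grassmannian systems}, Mem. Amer. Math. Soc. \textbf{155} (2002); arXiv:math/0006216.

\bibitem{BFPP} F.E. Burstall, D. Ferus, F. Pedit, U. Pinkall, \emph{Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras}, Ann. of Math. \textbf{138} (1993), 173--212.

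\bibitem{BJPP} F. Burstall, U. Hertrich-Jeromin, F. Pedit, U. Pinkall, \emph{Curved flats and isothermic surfaces}, Math. Z. \textbf{225} (1997), 199--209.

\bibitem{BP} F.E. Burstall, F. Pedit, \emph{Dressing orbits of harmonic maps}, Duke Math. J. \textbf{80} (1995), 353--382.

\bibitem{DM} P. Djakov, B. Mityagin, \emph{1D Dirac operators with special periodic potentials}, arXiv:1007.3234.

\bibitem{DS} V.G. Drinfeld, V.V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{FP} D. Ferus, F. Pedit, \emph{Curved flats in symmetric spaces}, Manuscripta Math. \textbf{91} (1996), 445--454; arXiv:dg-ga/9507001.

\bibitem{Gri} P.G. Grinevich, \emph{Approximation theorem for the self-focusing nonlinear Schr\"odinger equation and for the periodic curves in $\R^3$}, Physica D \textbf{152--153} (2001), 20--27.

\bibitem{Gro} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

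\bibitem{Hel} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KK1} S. Klein, M. Kilian, \emph{On closed finite gap curves in spaceforms I}, SIGMA \textbf{16} (2020), 011.

\bibitem{KK2} S. Klein, M. Kilian, \emph{On closed finite gap curves in spaceforms II}, arXiv:1901.03242.

\bibitem{Kri} I.M. Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys \textbf{44} (1989), no.~2, 145--225.

\bibitem{Mar} V.A. Marchenko, \emph{The periodic Korteweg--de Vries problem}, Mat. Sbornik \textbf{95} (1974), 331--356.

\bibitem{QS} M. Quaschner, W. Steneker, \emph{Jet-density of finite-gap solutions for classes of BKM systems}, arXiv:2604.16233.

\bibitem{Ter} C.-L. Terng, \emph{Soliton equations and differential geometry}, J. Differential Geom. \textbf{45} (1997), 407--445.

\bibitem{TW} C.-L. Terng, E. Wang, \emph{Curved flats, exterior differential systems, and conservation laws}, arXiv:math/0406422.

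\end{thebibliography}
\end{document}
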